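\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tSp}{\widetilde{\mathrm{Sp}}}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Superheavy Lagrangian immersions in the $2n$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite union of transversally meeting Lagrangian subtori of a symplectic $2n$-torus is superheavy if and only if some of the subtori form a cycle whose Maslov number is less than its length. It follows that the least number of Lagrangian subtori of the standard $2n$-torus with superheavy union is $n+1$. In the standard $4$-torus we classify all superheavy finite unions of Lagrangian subtori, transverse or not.
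\end{abstract}

\maketitle

\section{Introduction}

Let $(V,\omega)$ be a symplectic vector space of dimension $2n$, let $\Gamma\subset V$ be a lattice, and put $M=V/\Gamma$. A \textit{Lagrangian subtorus} $L\subset M$ is a compact image of an affine Lagrangian subspace of $V$. The parallel linear subspace $\ell$ is its \textit{direction}. Heavy and superheavy subsets, in the sense of Entov and Polterovich \cite{EP09}, are always taken with respect to the fundamental class.

Kawasaki \cite{Ka} proved that a meridian and a longitude of $\T^2$ have superheavy union. Humili\`ere, Le Roux and Seyfaddini \cite{HLS} characterized the superheavy subsets of closed surfaces of positive genus topologically. In higher dimensions, Ishikawa \cite{Is} showed that the complement of disjointly embedded convex domains is superheavy in a class of manifolds that includes tori. Also, the product theorem of \cite{EP09} turns Kawasaki's example into a superheavy union of $2^n$ Lagrangian subtori of $\T^{2n}$. These results do not tell which unions of Lagrangian subtori are superheavy when $n\geq2$.

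To answer this, fix a linear complex structure $J$ compatible with $\omega$. Given Lagrangian subspaces $\ell,\ell'$, there are an orthonormal basis $e_1,\dots,e_n$ of $\ell$ and angles $\alpha_\nu\in[0,\pi)$, unique up to order, such that the vectors $e^{\alpha_\nu J}e_\nu$ span $\ell'$. Put
\[\vartheta(\ell,\ell')=(\alpha_1+\dots+\alpha_n)/\pi.\]
A \textit{cycle} of length $k\geq 2$ is a sequence $(L_1,\dots,L_k)$ of Lagrangian subtori, with repetitions allowed, such that $\ell_j$ is transverse to $\ell_{j+1}$ for every $j\in\Z/k$. Its \textit{Maslov number} is
\[m=\vartheta(\ell_1,\ell_2)+\dots+\vartheta(\ell_k,\ell_1).\]
This is an integer independent of $J$. We call the cycle \textit{short} if $m<k$.

\begin{thm}\label{main}
Let $X$ be the union of a finite family of Lagrangian subtori of $M$.
\begin{itemize}
\item[(1)] If some members of the family form a short cycle, then $X$ is superheavy.
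\item[(2)] If there is no such cycle, and any two members are disjoint or meet transversally, then $X$ is disjoint from a compact heavy set. In particular, $X$ is not superheavy.
\end{itemize}
\end{thm}

Any number of the subtori may pass through one point. Every finite family satisfies the transversality hypothesis of (2) after generic translations. Kawasaki's theorem is the case $n=1$, $k=2$, $m=1$ of (1).

The next corollary replaces $2^n$ by the optimal number. It has no transversality hypothesis.

\begin{cor}\label{optimal}
Let $\T^{2n}=\R^{2n}/\Z^{2n}$ carry the form $dp\wedge dq$.
\begin{itemize}
\item[(1)] A union of at most $n$ Lagrangian subtori is never superheavy.
\item[(2)] A union of $n+1$ Lagrangian subtori is superheavy if and only if they can be ordered to form a cycle of Maslov number $n$.
\item[(3)] The union of the subtori $\{p=jq\}$, $j=0,1,\dots,n$, is superheavy. So is the union of arbitrary translates of them.
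\end{itemize}
\end{cor}

As in \cite{Ka}, taking products gives strongly non-displaceable sets.

\begin{cor}\label{product}
Let $X\subset M$ be the union of the members of a short cycle, and let $C$ be the Clifford torus in $(\mathbb{C}P^l,\omega_{FS})$. Then $C\times X$ meets its image under every symplectomorphism of $\mathbb{C}P^l\times M$.
\end{cor}

The transversality hypothesis in Theorem \ref{main}(2) cannot simply be dropped (Remark \ref{needed}). For the standard $4$-torus, Theorem \ref{four} settles all the remaining families. For $n\geq3$ we do not give a complete criterion for families with non-transverse intersections.

Superheaviness is known to be related to split-generation of the Fukaya category; see \cite{MSV} and \cite{AFOOO}, and see \cite{AS} for generation on $\T^4$. The number $n+1$ was suggested by mirror symmetry and Orlov's theorem \cite{Or} that $n+1$ consecutive powers of a very ample line bundle generate the derived category of a smooth projective $n$-fold. Our proofs use none of these results. They rest on index estimates for periodic orbits, a method applied to superheaviness in \cite{Is} and to heaviness of complements in \cite{Su}.

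Section \ref{prel} recalls spectral invariants and the Maslov index. Section \ref{mainprop} contains the two estimates behind Theorem \ref{main}. Section \ref{bsc} relates superheaviness to Kawasaki's bounded spectrum condition. Theorem \ref{main} and its corollaries are proved in Section \ref{proofs}, and Section \ref{general} treats the $4$-torus.

\section{Preliminaries}\label{prel}

\subsection{Definitions}
We use the metric $\langle x,y\rangle=\omega(x,Jy)$, so that the Hamiltonian vector field of $H$ is $\sgrad H=J\nabla H$. The \textit{coordinates adapted to} a Lagrangian subspace $\ell$ are given by $x=q-Jp$ with $q,p\in\ell$. In these coordinates $\dot q=\partial_pH$ and $\dot p=-\partial_qH$.

The tangent bundle of $M$ is trivialized by translations. The linearized flow along a trajectory is therefore a path in $\mathrm{Sp}(V)$, generated by the quadratic forms $\frac12\Hess H$. We regard it as an element of the universal cover $\tSp$.

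\subsection{Spectral invariants}
The action of a contractible $1$-periodic orbit $\gamma$ of $H\in C^\infty(M\times[0,1])$ is $\int_0^1H(\gamma(t),t)\,dt-\int_D\omega$, where $D$ is a disc bounded by $\gamma$. The set $\Spec(H)$ of these actions is compact and nowhere dense. We write $c(H)$ for the spectral invariant of the class $[M]$. We normalize the Conley--Zehnder index so that it equals the Morse index at critical points of $C^2$-small Morse functions.

\begin{prop}[\cite{Sc}, \cite{Oh}]\label{spec}
The following hold.
\begin{itemize}
\item[(1)] $\int_0^1\min_M(H_t-G_t)\,dt\leq c(H)-c(G)\leq\int_0^1\max_M(H_t-G_t)\,dt$.
\item[(2)] $c(H)\in\Spec(H)$. If $H$ is non-degenerate, then $c(H)$ is the action of a contractible orbit of index $2n$.
\item[(3)] If $H$ is autonomous, then $c(sH)=s\max H$ for small $s\geq0$.
\item[(4)] $c(H)$ depends only on $\int_0^1\int_MH_t\,\omega^ndt$ and on the conjugacy class of the element of $\widetilde{\mathrm{Ham}}(M)$ generated by $H$.
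\item[(5)] $c(H\sharp G)\leq c(H)+c(G)$, where $(H\sharp G)_t=H_t+G_t\circ(\phi_H^t)^{-1}$ and $\phi^t_H$ is the flow of $H$.
\end{itemize}
\end{prop}

\subsection{Heaviness and superheaviness}
For $H\in C^\infty(M)$ put $\zeta(H)=\lim_{s\to\infty}c(sH)/s$. A closed set $X$ is \textit{heavy} if $\zeta(H)\geq\min_XH$ for all $H$. It is \textit{superheavy} if $\zeta(H)\leq\max_XH$ for all $H$. The same definitions apply to any closed symplectic manifold.

\begin{thm}[{\cite[Theorems 1.4 and 1.7]{EP09}}]\label{EP}
A superheavy set meets every heavy set, and it meets its own image under every symplectomorphism. A product of superheavy sets is superheavy.
\end{thm}

\subsection{Graded Lagrangian subspaces}
The material here is classical (\cite{Ar}, \cite{RS}, \cite{Sei}); we give it in the form that we need.

Fix a unitary identification $V=\mathbb{C}^n$. A \textit{graded Lagrangian} is a pair $a=(\ell,\theta)$ with $\ell$ a Lagrangian subspace, $\theta\in\R$ and $\det^2\ell=e^{2\pi\sqrt{-1}\theta}$. These pairs form the universal cover of the Lagrangian Grassmannian. The group $\tSp$ acts on it and commutes with the shifts $a[r]=(\ell,\theta+r)$, $r\in\Z$. For $b=(\ell',\theta')$ put
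\[d(a,b)=\theta-\theta'+\vartheta(\ell,\ell')\in\Z.\]
For any gradings $a_j$ of the directions in a cycle, its Maslov number is $\sum_jd(a_j,a_{j+1})$.

A path $\ell_t$ is \textit{non-negative} if $\omega(v,\dot v)\geq0$ for all curves $v(t)\in\ell_t$. It is \textit{positive} if the inequality is strict whenever $v\neq0$. Write $a\leq b$ if a piecewise smooth non-negative path of graded Lagrangians leads from $a$ to $b$. Write $a<b$ if $(a,b)$ is an interior point of this relation. Both relations are $\tSp$-invariant.

Given an orthonormal basis $(e_\nu)$ of $\ell$ and real numbers $\alpha_\nu$, we say that the graded Lagrangian
\[\Big(\mathrm{span}_\R(e^{\alpha_\nu J}e_\nu),\ \theta+\sum\alpha_\nu/\pi\Big)\]
has \textit{angles $\alpha_\nu$ relative to $a$}. Increasing angles gives a non-negative path, and adding $\pi$ to one angle is the shift $[1]$. When all angles equal $t$ we write $e^{tJ}a$.

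\begin{lem}\label{order}
\begin{itemize}
\item[(1)] $a\leq b$ if and only if $d(a,b)\leq0$. Hence $d$ is $\tSp$-invariant and satisfies the triangle inequality.
\item[(2)] $d(a,b)+d(b,a)=n-\dim(\ell\cap\ell')$.
\item[(3)] $d$ is lower semicontinuous, and it is locally constant at transverse pairs. Hence the relation $\leq$ is closed, and $a<b$ if and only if $e^{tJ}a\leq b$ for some $t>0$.
\item[(4)] Let $\Phi,\Psi\in\tSp$ be generated by quadratic forms $Q_t$, $Q'_t$ on a non-trivial time interval. If $Q_t\geq Q_t'$, then $\Phi a\geq\Psi a$ for all $a$. If every $Q_t$ is positive definite on $\ell$, then $\Phi a>a$ for $a=(\ell,\theta)$.
\end{itemize}
\end{lem}

\begin{proof}
If $d(a,b)\leq0$, then $b$ has non-negative angles relative to $a$, so $a\leq b$. Conversely, let $b_t$ be a non-negative path. Take $\ell=\R^n$, and write the subspace underlying $b_t$ as $U_t\R^n$ with $U_t$ unitary. The matrix $W=UU^{T}$ has eigenvalues $e^{2\sqrt{-1}\alpha_\nu}$, and $\dot W=\sqrt{-1}AW$ with $A\geq0$ Hermitian. So the angles of $b_t$ relative to $a$, followed continuously, do not decrease. Therefore $d(a,b_t)=-\sum\lfloor\alpha_\nu/\pi\rfloor$ does not increase. This proves the equivalence in (1). The rest of (1) follows because $d(a,b)$ is the least $r$ with $a\leq b[r]$.

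We note for later use that along a positive path the angles increase strictly. Then $d(a,b_t)$ is right continuous, and at time $t$ it drops by exactly $\dim(a\cap b_t)$.

Part (2) and the first sentence of (3) follow from the definition of $\vartheta$. If $e^{tJ}a\leq b$ with $t>0$ small, then $a'\leq e^{tJ/2}a\leq e^{-tJ/2}b\leq b'$ for all $(a',b')$ near $(a,b)$. This gives the rest of (3). In (4), the path $\Psi_t^{-1}\Phi_ta$ is non-negative in the first case. In the second case $\Phi_t^{-1}a$ is a positive path traversed backwards.
\end{proof}

By (3), a chain of inequalities is strict as soon as one of its links is.

Use coordinates adapted to $\ell$, and let $a=(\ell,\theta)$. For a symmetric operator $C$ on $\ell$ with eigenvalues $c_\nu$, let $a\langle C\rangle$ be the subspace $\{q=Cp\}$, graded so that its angles relative to $a$ are $-\operatorname{arccot}c_\nu\in(-\pi,0)$. Every $b$ transverse to $a$ with $d(b,a)=0$ has this form. The Hamiltonian $\frac12\langle Bp,p\rangle$ generates the shear $S_B(q,p)=(q+Bp,p)$, and
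\begin{equation}\label{shear}
S_B\,a\langle C\rangle=a\langle C+B\rangle.
\end{equation}
If $B$ has rank at most one, then
\begin{equation}\label{rankone}
S_B\,b\geq b[-1]\quad\text{for every graded Lagrangian }b.
\end{equation}
Indeed, by closedness and shifting we may take $b=a\langle C\rangle$. Applying $S_{-C}$ reduces the claim to $a\langle B\rangle[1]\geq a\langle0\rangle$, which is clear from the angles.

\section{Main propositions}\label{mainprop}

\subsection{Admissible orbits}
The following condition on orbits is similar to the negativity condition used on surfaces in \cite{HLS}.

\begin{defi}
A contractible $1$-periodic orbit with linearized flow $\Phi$ is \textit{admissible} if $\Phi a\leq a$ and $d(a,\Phi a)\leq2n$ for every graded Lagrangian $a$.
\end{defi}

By Lemma \ref{order}(3), this is a closed condition on $\Phi$.

\begin{lem}\label{carrier}
A non-degenerate contractible orbit of index $2n$ is admissible. For every $H$, the number $c(H)$ is the action of an admissible orbit.
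\end{lem}

\begin{proof}
Work in $(V\oplus V,-\omega\oplus\omega)$. Grade the diagonal $\Delta$, and grade the graphs $\Gr\Phi$, $\Phi\in\tSp$, by continuity. The Conley--Zehnder index is the Maslov index of the graph relative to the diagonal \cite{RS}. In our normalization it equals $d(\Delta,\Gr\Phi)$, since this number is the Morse index when $\Phi$ is generated by a small non-degenerate quadratic form.

Let $a=(\ell,\theta)$, and let $P$ be $\ell\oplus\ell$, graded so that $d(P,\Delta)=0$. Then $d(\Delta,P)=n$ by Lemma \ref{order}(2). We claim that
\[d(P,\Gr\Phi)=d(a,\Phi a).\]
Both sides vanish at the identity. If $\Phi_t$ is generated by a positive definite form, then $\Gr\Phi_t$ and $\Phi_ta$ are positive paths, and both sides drop by $\dim(\ell\cap\Phi_t\ell)$ at time $t$. Flows of positive definite forms generate $\tSp$, so the claim follows.

If $d(\Delta,\Gr\Phi)=2n$, the triangle inequality now gives $n\leq d(a,\Phi a)\leq2n$. By Lemma \ref{order}(2), $d(\Phi a,a)\leq0$. This proves the first statement. The second follows from Proposition \ref{spec}(1),(2) by $C^\infty$-approximation of $H$ with non-degenerate Hamiltonians.
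\end{proof}

\begin{lem}\label{slope}
Suppose that $G\in C^\infty(M\times[0,1])$ vanishes for $t\geq\frac12$. Suppose that for all $s\in[s_0,s_1]$, every admissible orbit $\gamma$ of $sG$ satisfies $\int_0^1G(\gamma(t),t)\,dt<-\frac12$. Then $c(s_1G)-c(s_0G)\leq-\frac12(s_1-s_0)$.
\end{lem}

\begin{proof}
Choose functions $f_1,\dots,f_l$ on $M$ whose differentials span every cotangent space. Choose a function $\beta$ supported in $(\frac12,1)$ with integral $1$. For $v\in\R^l$ put $G^{s,v}=sG+\beta(t)\sum v_if_i$. Let $\tilde\phi^{s,v}$ be the time-one map of the lifted flow on $V$.

For $v$ in a small ball and each fixed $s$, the map $(v,x)\mapsto\tilde\phi^{s,v}(x)-x$ is a submersion. By Sard's theorem, $G^{s,v}$ is non-degenerate for almost every such $v$. By Fubini's theorem, there are arbitrarily small $v$ for which $G^{s,v}$ is non-degenerate for almost every $s$. If $v$ is small enough, compactness shows that all admissible orbits of $G^{s,v}$, $s\in[s_0,s_1]$, still satisfy $\int G\,dt<-\frac12$.

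Fix such a $v$. Near a non-degenerate value of $s$, the contractible orbits form finitely many smooth branches of constant index. The action along each branch has $s$-derivative $\int G\,dt$. At every nearby parameter, $c(G^{s,v})$ is the action of one of the branches of index $2n$. By Lemma \ref{carrier}, the Lipschitz function $s\mapsto c(G^{s,v})$ thus has derivative less than $-\frac12$ almost everywhere. Integrate, and let $v\to0$.
\end{proof}

\subsection{Short cycles}
Let $(L_1,\dots,L_k)$ be a cycle with Maslov number $m$. For each $j$, the quotient of $M$ by the translations in $\ell_j$ is an $n$-torus. Choose affine coordinates $y_1,\dots,y_n\in\R/\Z$ on it such that $L_j=\{y=0\}$. For $K>0$ put
\[g_j=-e^{-Kf},\qquad f=\sum_\nu\sin^2\pi y_\nu.\]
Choose functions $\beta_j\geq0$ with integral $1$, supported in disjoint intervals of $(0,\frac12)$ that are arranged in the order of $j$. Put
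\[G(x,t)=\sum_{j=1}^k\beta_j(t)g_j(x).\]

\begin{prop}\label{upper}
If $k-m>2n$, then for every $K>0$ the function $c(sG)+s/2$ is bounded above on $s\geq0$.
\end{prop}

\begin{proof}
We first show that $\Hess g_j$ has a negative direction wherever $g_j\geq-\frac12$. At such a point $Kf\geq\log2>\frac12$, and $\Hess g_j$ is a positive multiple of $\Hess f-K\,df^2$. If some $y_\nu$ equals $\frac12$, then $\partial/\partial y_\nu$ is a negative direction. Otherwise take the vector $v$ with components $\pi^{-1}\tan\pi y_\nu$. Then $df(v)=2f$ and $\Hess f(v,v)\leq2f$, and $2f-4Kf^2<0$. By compactness there is $\lambda>0$ such that each $\Hess g_j$ has an eigenvalue at most $-\lambda$ at every point of $\{g_j\geq-\frac12\}$.

Choose a grading $a_0$ of $\ell_k$, and then gradings $a_j$ of $\ell_j$ with $d(a_{j-1},a_j)=0$ for $j=1,\dots,k$. Then $a_k=a_0[m]$. Put $a_j^+=e^{\eta J}a_j$. We take $\eta>0$ so small that $a_{j-1}^+$ is transverse to $a_j$ and $d(a^+_{j-1},a_j)=0$ for all $j$. Thus $a_{j-1}^+=a_j\langle C_j\rangle$ for some $C_j$.

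Consider an orbit $\gamma$ of $sG$. In coordinates adapted to $\ell_j$, the function $g_j$ depends only on $p$. So $p$ is constant on the $j$-th arc of $\gamma$, and the linearized flow along this arc is $S_{sB_j}$, where $B_j$ is the Hessian of $g_j$ at $p$. By \eqref{shear},
\[S_{sB_j}a_{j-1}^+=a_j\langle C_j+sB_j\rangle\leq a_j^+.\]
Suppose that $g_j\geq-\frac12$ on this arc. If $s\geq s_0$, with $s_0$ independent of $\gamma$, then $C_j+sB_j$ has an eigenvalue at most $-\cot\eta$. One angle of $a_j\langle C_j+sB_j\rangle$ relative to $a_j$ is then at most $\eta-\pi$, and the others are negative. In this case we get the better bound
\[S_{sB_j}a_{j-1}^+\leq a_j^+[-1].\]

Now let $s\geq s_0$, and suppose that $g_j\geq-\frac12$ on the $j$-th arc for every $j$. Then the linearized flow of $\gamma$ satisfies $\Phi a_0^+\leq a_0^+[m-k]$. Hence $d(a_0^+,\Phi a_0^+)\geq k-m>2n$, and $\gamma$ is not admissible. So an admissible orbit has $g_j<-\frac12$ on at least one of its arcs. All the functions $g_j$ are negative, so $\int G\,dt<-\frac12$ along it. Lemma \ref{slope} completes the proof.
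\end{proof}

\subsection{Families without short cycles}

\begin{prop}\label{lower}
Let $L_1,\dots,L_N$ be Lagrangian subtori, any two of which are disjoint or meet transversally, and let $X$ be their union. Suppose that their directions have gradings $a_j$ such that
\begin{equation}\label{graded}
d(a_i,a_j)\geq1\quad\text{whenever }i\neq j\text{ and }L_i\cap L_j\neq\emptyset.
\end{equation}
Then there is a smooth function $H\colon M\to[0,1]$ with $H|_X=0$ and $c(sH)=s$ for all $s\geq0$.
\end{prop}

The function will be adapted to a neighborhood of $X$ made of balls around the intersection points and thin tubes around the subtori. The picture of orbits as words in chords of the boundary spheres comes from Legendrian surgery \cite{BEE}, but we estimate the linearized flow directly.

Let $Z$ be the finite set of points lying on at least two of the subtori. Rescaling $\omega$ only rescales $c$ and the Hamiltonians. So we may assume that the balls of radius $10$ around the points of $Z$ are embedded and disjoint, and that each meets $X$ only in flat discs through its center. In such a ball we take the center as origin. Put $u=\dist(\cdot,X)$ and $r=\dist(\cdot,Z)$, with $r=\infty$ if $Z$ is empty.

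Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,\frac12]$, $\chi=0$ on $[1,\infty)$ and $\chi'\geq-3$. For small $\sigma>0$ put
\[\delta=e^{-1/\sigma^3},\qquad\epsilon=\sigma^2\delta/2,\qquad\psi(u)=\sigma^2\int_0^u\chi(v/\sigma)\,dv.\]
Choose a smooth non-decreasing function $w$ with $w(v)=v$ for $v\leq-2\epsilon$ and $w(v)=-\epsilon$ for $v\geq0$. Define
\[\rho=\tfrac12u^2+\psi(u)+w\big(\tfrac12(r^2-u^2-1)\big),\qquad\Sigma=\{-\epsilon/2\leq\rho\leq0\}.\]
The function $\rho$ is continuous and satisfies $\rho\leq-\epsilon$ on $X$. It is positive at points with $u=\sigma$ and $r\geq2$.

For small $\sigma$ the tubes $T_j=\{r>\frac12,\ \dist(\cdot,L_j)<3\sigma\}$ are pairwise disjoint, and $u=\dist(\cdot,L_j)$ on $T_j$. Near each point of $\Sigma$, the function $\rho$ is smooth and has at least one of the following two forms.

\begin{itemize}
\item[(A)] Suppose that $u\geq\delta$ at the point. Then $\frac12u^2+\psi(u)>2\epsilon$, so the last term of $\rho$ is less than $-2\epsilon$. Hence nearby
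\[\rho=\tfrac12(|x|^2-1)+\psi(u),\]
and the point lies in one of the balls, with $1-3\sigma^3\leq|x|^2\leq1$. Here $|\nabla\rho-x|\leq\sigma^2$ and $\Hess\rho\geq1-3\sigma$.

\item[(B)] Suppose that $u<3\sigma$ at the point. Then $r>\frac12$, since otherwise $\rho<-\frac14$. So the point lies in one tube $T_j$. In coordinates adapted to $\ell_j$ and centered on $L_j$, we have $p\neq0$ and
\[\rho=\tfrac12|p|^2+\psi(|p|)+W(q)\]
for a smooth function $W$. Hence $\Hess\rho$ is positive definite on $J\ell_j=\{q=0\}$.
\end{itemize}

Put $b_j=a_j\langle0\rangle=e^{-\pi J/2}a_j$, which is a grading of $J\ell_j$. An \textit{excursion} is a trajectory $\gamma\colon[0,\tau]\to\Sigma$ of $\sgrad\rho$ with $u=\delta$ at both ends and $u>\delta$ in between. We call it \textit{long} if $\tau>\sigma$. By (A), an excursion stays in one ball, and
\begin{equation}\label{hopf}
|\gamma(t)-e^{tJ}\gamma(0)|\leq\sigma^2t.
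\end{equation}
An excursion that is not long stays in $\{u<3\sigma\}$.

\begin{lem}\label{excursion}
If $\sigma$ is small enough, then the linearized flow $\Phi$ along every long excursion from $T_i$ to $T_j$ satisfies $\Phi b_i>b_j$.
\end{lem}

\begin{proof}
Suppose that there is a sequence of counterexamples with $\sigma\to0$. Passing to a subsequence, we may assume that $i$, $j$ and the ball are fixed, and that $\gamma(0)$ converges to a unit vector $e\in\ell_i$. We may also assume that either $\tau\geq2$ for all terms, or $\tau\leq2$ for all terms and $\tau\to\tau_0$. Write $\Phi=\Phi_3\Phi_2\Phi_1$, where the factors correspond to the intervals $[0,\frac\sigma4]$, $[\frac\sigma4,\tau-\frac\sigma4]$ and $[\tau-\frac\sigma4,\tau]$.

\textit{Step 1: the two ends.}
Use coordinates adapted to $\ell_i$, and write $\gamma(0)=q_0-Jp_0$. Then $|p_0|=\delta$ and $|q_0|=1+O(\sigma^3)$. By \eqref{hopf},
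\begin{equation}\label{pt}
|p(t)+q_0\sin t|\leq\delta+\sigma^2t.
\end{equation}
Thus $p(t)=-t(q_0+O(\sigma^2))$ on $I=[\delta/\sigma^2,\sigma/4]$. On this interval $|p|<\sigma/2$, so $\psi(u)=\sigma^2|p|$.

Let $\Pi_v$ denote the orthogonal projection of $\ell_i$ onto the orthogonal complement of $v$. On $I$, the Hessian of $\rho$ is the identity plus the form $\sigma^2|p|^{-1}\Pi_{p}$ in the $p$-variables. On the rest of the excursion it is positive. Shears along $\ell_i$ commute, so Lemma \ref{order}(4) gives $\Phi_1a\geq S_Ba$ for all $a$, where
\[B=\int_I\frac{\sigma^2}{|p|}\Pi_p\,dt=\sigma^2\log\frac{\sigma^3}{4\delta}\,\big(\Pi_{q_0}+O(\sigma^2)\big)=\frac{1+o(1)}{\sigma}\,\Pi_{q_0}+O(\sigma).\]
So $n-1$ eigenvalues of $B$ tend to $+\infty$. The last eigenvalue tends to $0$, and its eigenline tends to $\R e$. Hence $S_Bb_i=a_i\langle B\rangle$ converges to the graded Lagrangian $R$ with angles $(-\frac\pi2,0,\dots,0)$ relative to $a_i$, in any orthonormal basis of $\ell_i$ starting with $e$.

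The same computation, backwards from $\gamma(\tau)$, gives $\Phi_3a\geq S_{B'}a$ for all $a$. Here $S_{B'}$ is a shear along $\ell_j$, and $n-1$ eigenvalues of $B'$ tend to $+\infty$.

\textit{Step 2: the middle.}
We claim that $\Phi_2\Phi_1b_i\geq R_\sigma$ for graded Lagrangians $R_\sigma$ converging to a limit $R_0$ with
\begin{equation}\label{margin}
R_0>e^{-\pi J}a_j[1].
\end{equation}
If $i\neq j$, then $L_i$ and $L_j$ meet at the center of the ball. By \eqref{graded},
\begin{equation}\label{usegraded}
a_j[1]\leq a_j[d(a_i,a_j)],
\end{equation}
and the right side has angles $\alpha_\nu\in(0,\pi)$ relative to $a_i$. Hence $e^{-\pi J}a_j[1]\leq a_i$. This also holds if $i=j$, because $e^{-\pi J}a_i[1]=a_i[1-n]$.

Suppose first that $\tau\geq2$. By (A) and Lemma \ref{order}(4) we may take $R_\sigma=e^{(1-3\sigma)(2-\sigma/4)J}b_i$. Then $R_0=e^{(2-\pi/2)J}a_i>a_i$, which gives \eqref{margin}.

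Suppose next that $\tau\leq2$. By \eqref{pt} and $\tau>\sigma$, we have $|p(\tau)|>\delta$ for small $\sigma$. So $j\neq i$. By \eqref{hopf}, $e^{\tau_0J}e\in\ell_j$. Since $\ell_i\cap\ell_j=0$, we get $\tau_0>0$. Both $\ell_i$ and $\ell_j$ split along the complex line through $e$ and its orthogonal complement. We may therefore take $e$ as the first basis vector in the definition of the $\alpha_\nu$, with $\alpha_1=\tau_0$.

By Step 1 and (A) we may take $R_\sigma=e^{(1-3\sigma)(\tau-\sigma/2)J}S_Bb_i$. Then $R_0=e^{\tau_0J}R$ has angles
\[(\tau_0-\tfrac\pi2,\ \tau_0,\ \dots,\ \tau_0)\]
relative to $a_i$. In the same basis, $e^{-\pi J}a_j[d(a_i,a_j)]$ has angles
\[(\tau_0-\pi,\ \alpha_2-\pi,\ \dots,\ \alpha_n-\pi).\]
Each of these is strictly smaller than the corresponding angle of $R_0$. With \eqref{usegraded}, this proves \eqref{margin}.

\textit{Step 3: conclusion.}
As $\kappa\to+\infty$, $a_j\langle-\kappa\,\mathrm{id}\rangle$ tends to $e^{-\pi J}a_j$. The relation $<$ is open. So there is a fixed $\kappa$ such that $R_\sigma\geq a_j\langle-\kappa\,\mathrm{id}\rangle[1]$ for all small $\sigma$ in the sequence. By \eqref{shear},
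\[\Phi b_i\geq a_j\langle B'-\kappa\,\mathrm{id}\rangle[1].\]
For small $\sigma$, the operator $B'-\kappa\,\mathrm{id}$ has at least $n-1$ positive eigenvalues. The corresponding angles relative to $a_j$ exceed $-\frac\pi2$. Performing the shift $[1]$ on the remaining angle makes that one positive. Hence $\Phi b_i>b_j$, a contradiction.
\end{proof}

We now fix $\sigma$ as in Lemma \ref{excursion}.

\begin{lem}\label{closed}
Let $\Phi$ be the linearized flow of $\rho$ over a positive period of a closed orbit in $\Sigma$. Then $\Phi a>a$ for some graded Lagrangian $a$.
\end{lem}

\begin{proof}
The assertion is invariant under conjugation, so we may choose the starting point. If $u>\delta$ along the whole orbit, use (A) and Lemma \ref{order}(4).

Otherwise remove the long excursions, of which there are finitely many. Each remaining arc lies in $\{u<3\sigma\}$, hence in a single tube $T_j$. By (B) and Lemma \ref{order}(4), the linearized flow along it takes $b_j$ to a graded Lagrangian $\geq b_j$, with strict inequality if the arc has positive duration. Composing these inequalities with those of Lemma \ref{excursion} gives $\Phi b_j>b_j$ for some $j$.
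\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $h$ be a smooth function with $h=0$ on $(-\infty,-\epsilon/2]$, $h=1$ on $[0,\infty)$ and $h'>0$ in between. Put $H=h\circ\rho$. Then $H$ is smooth, $H|_X=0$ and $\max H=1$.

We claim that for $s>0$ no admissible orbit of $sH$ lies in $\{0<H<1\}$. If $n=1$, then \eqref{graded} and Lemma \ref{order}(2) force $Z=\emptyset$. The trajectories in $\{0<H<1\}$ are then non-constant straight lines, and none is a contractible loop.

Let $n\geq2$. An orbit of $sH$ through $x\in\{0<H<1\}$ is an orbit of $\rho$ of period $sh'(\rho(x))>0$. Its linearized flow is $\Phi S$, where $\Phi$ is the linearized flow of $\rho$ over that period and $S$ is generated by $\frac12sh''(\rho(x))\,d\rho_x^2$. The map $S$ is a shear of rank at most one. Take $a$ as in Lemma \ref{closed}. If the orbit were admissible, then \eqref{rankone} would give
\[a\geq\Phi Sa\geq\Phi a[-1]>a[-1].\]
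So $e^{tJ}a\leq a[1]$ for small $t>0$. But $d(e^{tJ}a,a[1])=n-1>0$. This proves the claim.

All orbits outside $\{0<H<1\}$ are constant, with action $0$ or $s$. By Lemma \ref{carrier}, $c(sH)\in\{0,s\}$. Proposition \ref{spec}(1),(3) now gives $c(sH)=s$ for all $s\geq0$.
\end{proof}

\section{The bounded spectrum condition and superheaviness}\label{bsc}

Following \cite{Ka}, an open set $U$ satisfies the \textit{bounded spectrum condition} if $|c(H)|$ is bounded uniformly over all $H$ supported in $U\times[0,1]$. The deformation in the next proof is modeled on Seyfaddini's spectral killers \cite{Se}.

\begin{lem}\label{killer}
For a closed set $X\subset M$ the following are equivalent.
\begin{itemize}
\item[(1)] $X$ is superheavy.
\item[(2)] For every smooth $F\leq0$ with $F=-1$ near $X$, there is $s>0$ with $c(sF)<0$.
\item[(3)] Every open set whose closure misses $X$ satisfies the bounded spectrum condition.
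\end{itemize}
\end{lem}

\begin{proof}
If (1) holds, then $\zeta(F)\leq-1$, which gives (2).

Assume (2), and let $\bar U\cap X=\emptyset$. Choose $F$ as in (2) and vanishing near $\bar U$, and choose $s_0>0$ with $c(s_0F)<0$. The contractible orbits of $sF$, $0\leq s\leq s_0$, lift to loops of bounded length in $V$. Hence their actions are bounded above by some $E\geq0$.

Let $H$ be supported in $U\times[0,1]$. Since the supports are disjoint, $H+sF=H\sharp sF$ and
\[\Spec(H+sF)\subset\Spec(H)\cup(-\infty,E]\qquad(0\leq s\leq s_0).\]
Suppose that $c(H)>E$. The function $s\mapsto c(H+sF)$ is continuous and $\Spec(H)$ is nowhere dense, so this function is constant on $[0,s_0]$. That contradicts $c(H+s_0F)\leq c(H)+c(s_0F)<c(H)$. Thus $c(H)\leq E$. The same bound holds for the Hamiltonian $\bar H$ generating the inverse flow, and $c(H)\geq-c(\bar H)\geq-E$. This proves (3).

Assume (3). Given $H\in C^\infty(M)$ and $\eta>0$, there is a function $H'$ vanishing near $X$ with $H\leq\max_XH+\eta+H'$. By (3), $\zeta(H')=0$. Hence $\zeta(H)\leq\max_XH+\eta$, which proves (1).
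\end{proof}

We also need an elementary obstruction to superheaviness.

\begin{lem}\label{isotropic}
Let $L_1,\dots,L_N$ be Lagrangian subtori of the standard torus $\T^{2n}$. Suppose that there are non-zero vectors $v_j\in\ell_j\cap\Z^{2n}$ with $\omega(v_i,v_j)=0$ for all $i,j$. Then $\bigcup L_j$ is not superheavy.
\end{lem}

\begin{proof}
Choose $x_j\in L_j$, and put $H(x)=\prod_j\sin^2\big(\pi\omega(v_j,x-x_j)\big)$. This function is well defined on $\T^{2n}$, vanishes on $\bigcup L_j$, and has positive maximum. Its trajectories are straight lines, so all contractible orbits of $sH$ are constant. Hence $c(sH)/s$ is a critical value of $H$ depending continuously on $s>0$. By Sard's theorem and Proposition \ref{spec}(3), it equals $\max H$. Thus $\zeta(H)>0$.
\end{proof}

\section{Proof of Theorem \ref{main} and the corollaries}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
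(1) Running through a short cycle $2n+1$ times, we obtain a cycle $(L_1,\dots,L_k)$ in the family with $k-m>2n$. Let $F\leq0$ with $F=-1$ near $X$. For large $K$, the functions $g_j$ of Proposition \ref{upper} satisfy $F\leq g_j+\frac1{4k}$. Indeed, $g_j\geq-1$ everywhere, and $g_j\to0$ uniformly outside any neighborhood of $L_j$. By Proposition \ref{spec}(1),(4) and Proposition \ref{upper},
\begin{equation}\label{final}
c(skF)=c\Big(s\sum_j\beta_jF\Big)\leq c(sG)+\frac s4\leq-\frac s4+\mathrm{const}.
\end{equation}
This is negative for large $s$, so $X$ is superheavy by Lemma \ref{killer}.

(2) Choose any gradings $a_j$ of the directions. Form the directed graph with an edge $i\to j$ of weight $d(a_i,a_j)-1$ whenever $i\neq j$ and $L_i\cap L_j\neq\emptyset$. By transversality, a closed walk in this graph is a cycle, and its weight is $m-k\geq0$. So there is a least weight $r_j\in\Z$ of a walk ending at $j$, the empty walk being allowed. For every edge $i\to j$ we have $r_j\leq r_i+d(a_i,a_j)-1$. This says that $d(a_i[r_i],a_j[r_j])\geq1$.

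Let $H$ be given by Proposition \ref{lower} for the gradings $a_j[r_j]$. The set $Y=H^{-1}(1)$ is compact, non-empty and disjoint from $X$. Given $F\in C^\infty(M)$ and $\eta>0$, we have $F\geq\min_YF-\eta+s(H-1)$ for large $s$. Since $\zeta(s(H-1))=0$, we get $\zeta(F)\geq\min_YF-\eta$. Thus $Y$ is heavy, and $X$ is not superheavy by Theorem \ref{EP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
(1) For $j\leq n$, we can choose inductively a non-zero lattice vector $v_j\in\ell_j$ that is $\omega$-orthogonal to $v_1,\dots,v_{j-1}$, since this imposes fewer than $n$ rational conditions. Apply Lemma \ref{isotropic}.

(2) A cycle of length $n+1$ and Maslov number $n$ is short, which gives one implication. Conversely, suppose that $L_0\cup\dots\cup L_n$ is superheavy. If $\ell_0\cap\ell_1\neq0$, we could start the induction in (1) with $v_0=v_1\in\ell_0\cap\ell_1$, and Lemma \ref{isotropic} would give a contradiction. The same holds for every pair, so the directions are pairwise transverse.

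By Theorem \ref{main}(2) there is a short cycle. The number $m-k$ is additive when a cycle is split at a repeated member, so there is a short cycle without repetitions. By Lemma \ref{order}(1),(2), every cycle has $m\geq d(a_1,a_2)+d(a_2,a_1)=n$. Hence $n\leq m<k\leq n+1$, and so $k=n+1$ and $m=n$.

(3) Order the subtori by decreasing $j$. In each of the $n$ coordinate planes the line $p=jq$ makes one half-turn along this cycle. So $m=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
The Clifford torus is superheavy (\cite{BEP}, \cite{EP09}). Apply Theorem \ref{main}(1) and Theorem \ref{EP}.
\end{proof}

\begin{exam}
In $\T^4$, the union of the subtori $\{p=jq\}$, $j=0,1,2$, is superheavy. Its image under the diffeomorphism $p_2\mapsto-p_2$ is again a union of three transverse Lagrangian subtori. The cycles without repetitions in the image have $(k,m)=(2,2)$ or $(3,3)$, so the image is not superheavy. Thus, unlike on surfaces, the criterion is not topological.
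\end{exam}

\begin{exam}
In $\T^6$, let $L_j=\{p=A_jq\}$ for $j=0,\dots,4$. Here $A_j=\operatorname{diag}(j,j,j')$, and $j'\in\{0,\dots,4\}$ is the residue of $2j$ modulo $5$. The cycle $(L_4,\dots,L_0)$ has $m=1+1+2<5$, so the union is superheavy. The map $j\mapsto j'$ does not preserve the cyclic order of any four residues. By Corollary \ref{optimal}(2), no four of these subtori have superheavy union. So cycles longer than $n+1$ are needed in Theorem \ref{main}.
\end{exam}

\section{Generalization}\label{general}

We now consider non-transverse intersections. Together with Theorem \ref{main}, the next theorem decides superheaviness for every finite union of Lagrangian subtori of the standard $4$-torus.

\begin{thm}\label{four}
Let $L_1,\dots,L_N$ be distinct Lagrangian subtori of the standard torus $\T^4$, two of which have a non-transverse intersection point. Their union $X$ is superheavy if and only if there is no choice of non-zero vectors $v_j\in\ell_j\cap\Z^4$ with $\omega(v_i,v_j)=0$ for all $i,j$.
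\end{thm}

\begin{rem}\label{needed}
The product of two copies of the union of a meridian and a longitude is a superheavy union of four Lagrangian subtori of $\T^4$. Each of them is transverse to exactly one other, so every cycle has $m=k$. Thus Theorem \ref{main}(2) is false without its transversality hypothesis.
\end{rem}

\begin{proof}[Proof of Theorem \ref{four}]
Necessity is Lemma \ref{isotropic}. For sufficiency, let $L_1$ and $L_2$ meet non-transversally. Then $\ell_1\cap\ell_2$ is spanned by a primitive lattice vector $v$. After applying an element of $\mathrm{Sp}(4,\Z)$ and a translation, we may assume that $\T^4=\T^2\times\T^2$, $v=\partial/\partial q_2$ and
\[L_1\cup L_2=Y\times\{p_2=0\},\]
where $Y\subset\T^2$ is a union of two transverse linear circles. By Theorem \ref{main}(1) and Theorem \ref{EP}, the set $Y\times\T^2$ is superheavy.

Let $v^\omega$ be the $\omega$-orthogonal complement of $v$. Put $v_j=v$ if $v\in\ell_j$. Otherwise let $v_j$ be a non-zero lattice vector on the line $\ell_j\cap v^\omega$. By hypothesis two of these vectors are not $\omega$-orthogonal, say $v_3$ and $v_4$. Then $v$ lies in neither $\ell_3$ nor $\ell_4$, and $v_3,v_4$ project to distinct lines $\lambda_3,\lambda_4$ in the first factor $\R^2$. Fix gradings $a_3,a_4$ of $\ell_3,\ell_4$.

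Let $j\in\{3,4\}$. For a line $\lambda\subset\R^2$, the Lagrangian plane $\lambda\oplus\R v$ is transverse to $\ell_j$ unless $\lambda=\lambda_j$. Rotate $\lambda$ positively and grade this plane continuously. A half-turn is the shift $[1]$. Hence $d(\lambda\oplus\R v,a_j)$ increases by one when $\lambda$ passes $\lambda_j$, and is constant otherwise.

Choose rational lines $\lambda,\lambda'$, different from $\lambda_3,\lambda_4$, such that the positive rotation from $\lambda$ to $\lambda'$ passes $\lambda_3$ once and does not pass $\lambda_4$. Let $b,b'$ be the graded planes at the two ends of this rotation. Let $\Lambda,\Lambda'\subset\{p_2=0\}$ be subtori with these directions. By Lemma \ref{order}(2), the cycle $(\Lambda,L_3,\Lambda',L_4)$ has Maslov number
\[\big(d(b,a_3)+d(a_3,b')\big)+\big(d(b',a_4)+d(a_4,b)\big)=1+2=3.\]
Run through it five times, so that $k=20$ and $k-m=5>2n$. Let $G$ be the Hamiltonian of Proposition \ref{upper} for this cycle, with $p_2$ chosen as one of the coordinates $y_\nu$ for $\Lambda$ and for $\Lambda'$.

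The subtori $\Lambda,\Lambda'$ need not lie in $X$, so we modify $G$ twice. First replace the ten functions $g_j$ that belong to $\Lambda$ or $\Lambda'$ by $g=-\exp(-K\sin^2\pi p_2)$, and call the result $G_1$. Since $g\leq g_j$ for these $j$, we have $c(sG_1)\leq c(sG)$.

Next, let $F\leq0$ with $F=-1$ near $X$. Choose a function $\xi\colon\T^2\to[0,1]$ on the first factor that equals $1$ near $Y$ and is such that $F=-1$ near $\operatorname{supp}\xi\times\{p_2=0\}$. Replace each of the ten copies of $g$ in $G_1$ by $\xi g$, and call the result $G_2$.

We have $\xi g=g+(\xi-1)g$, and the two summands Poisson commute. The second is supported in a fixed compact set disjoint from $Y\times\T^2$. By Lemma \ref{killer}, $c(s(\xi-1)g)\leq E$ for a constant $E$ independent of $s$. In $\widetilde{\mathrm{Ham}}(\T^4)$, the element generated by $sG_2$ is the product of the one generated by $sG_1$ and ten conjugates of the one generated by $s(\xi-1)g$. Proposition \ref{spec}(4),(5) and Proposition \ref{upper} give
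\[c(sG_2)\leq c(sG_1)+10E\leq-\frac s2+\mathrm{const}.\]

For large $K$ we have $F\leq\xi g+\frac1{4k}$, and also $F\leq g_j+\frac1{4k}$ for the functions $g_j$ belonging to $L_3$ and $L_4$. So \eqref{final} holds with $G_2$ in place of $G$. By Lemma \ref{killer}, $X$ is superheavy.
\end{proof}

\end{document}
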